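\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathit{Sc}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\T}{\mathbb T}
\newcommand{\head}[1]{\medskip\noindent{\sffamily\bfseries #1}\ }
\newcommand{\topic}[1]{\medskip\noindent{\sffamily #1}\ }

\title{Widths of Over-Torical Bands\\ via Paths that Avoid Singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gromov's sharp $\frac{2\pi}{n}$-inequality for
torical and over-torical bands, in {\it all dimensions} and with {\it no spin
assumption}.

The proof is a Schoen--Yau descent that ends with a path along which a Riccati
inequality holds. The singularities of minimal hypersurfaces are cut out, and
the Riccati inequality itself keeps the path away from the cut. All we need to
know about the singularities is the classical bound on their Hausdorff
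dimension.
\end{abstract}

\section{Statement of the Width Inequality and of the Path Theorem.}

A {\it band} is a compact oriented $n$-manifold $V$ whose boundary components
are divided into two groups, $\partial V=\partial_-V\sqcup\partial_+V$. It is
{\it over-torical} if there is a smooth map
$$\theta:V\to\T^{n-1}\quad\mbox{such that}\quad \deg(\theta|_{\partial_-V})\neq0.$$
We allow $V$ to be disconnected. For $n=1$ the degree is the number of points
of $\partial_-V$, counted with signs.

The basic example is the {\it torical} band $\T^{n-1}\times[-1,1]$. The
definition in [Gr 2018, \S2] asks for a map of bands
$V\to\T^{n-1}\times[-1,1]$ of non-zero degree. Such a map has the same degree
as its restriction to $\partial_-V$, so it provides a $\theta$.

\head{$\frac{2\pi}{n}$-Inequality} [Gr 2018, \S\S1, 2].
{\it If an over-torical Riemannian band $V$ of dimension $n\ge2$ has
$\Sc(V)\ge\sigma>0$, then
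$$\dist(\partial_-V,\partial_+V)\le2\pi\sqrt{\frac{n-1}{\sigma n}}.$$}

This also covers non-orientable bands with an over-torical finite covering,
since passing to a covering changes neither $\sigma$ nor the distance.

We derive the inequality from a statement that has {\it no hypothesis on the
curvature}. For a smooth function $f$ on $V$, the {\it weighted scalar
curvature} is
$$\Sc_f(V)=\Sc(V)-2\Delta f-|\nabla f|^2.$$
Functions on $V$ will be restricted to paths without change of notation, and a
prime denotes the derivative with respect to arc length.

\head{Path Theorem.}
{\it Let $V$ be an over-torical Riemannian band of dimension $n\ge1$, let $f$
be a smooth function on $V$ and let $\varepsilon>0$. Then there are a smooth
unit speed path $\gamma:[0,T]\to V$ from $\partial_-V$ to $\partial_+V$ and
smooth functions $y,z$ on $[0,T]$ such that $y+f'=(n-1)z$ and
$$2y'\ \ge\ y^2+(n-1)z^2+\Sc_f(V)-\varepsilon.\leqno[\star]$$}

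{\it Proof of the $\frac{2\pi}{n}$-Inequality.} Take $f=0$ and
$\varepsilon<\sigma$. Then $[\star]$ gives
$2y'\ge\frac n{n-1}y^2+\sigma-\varepsilon$, whence
$$\dist(\partial_-V,\partial_+V)\le T\le
\int_{-\infty}^{\infty}\frac{2\,dy}{\frac n{n-1}y^2+\sigma-\varepsilon}
=2\pi\sqrt{\frac{n-1}{(\sigma-\varepsilon)n}}.$$
Let $\varepsilon\to0$. QED.

\topic{On Sharpness.} The metric $dt^2+\cos^{4/n}(nt/2)\,g_{\rm flat}$ on
$\T^{n-1}\times(-\frac\pi n,\frac\pi n)$ has $\Sc=n(n-1)$, so the constant
cannot be improved [Gr 2018, \S2]. Along the $t$-lines of this metric,
$z=\tan(nt/2)$ gives equality in $[\star]$ with $f=0$ and $\varepsilon=0$.

\topic{On Closed Manifolds.} If a closed oriented manifold maps to $\T^n$ with
non-zero degree, then an infinite cyclic covering of it contains arbitrarily
wide over-torical bands. Hence it has no metric with $\Sc>0$. This theorem of
Schoen and Yau is thus a consequence of the proof below and is not used in it.

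\medskip
{\it Outline of the Proof of the Path Theorem.} Solve the Plateau problem for
a hypersurface with ends on $\partial_\pm V$. The solution is smooth near its
boundary. Remove small balls covering its singular set, and count the new
boundary as a part of $\partial_+$. Since being over-torical imposes no
condition on $\partial_+$, what remains is a {\it compact smooth} over-torical
band of dimension $n-1$. By induction it contains a path.

This path could end at one of the removed balls. To prevent that, we multiply
the weight $e^f$ by $\sqrt\psi$, where $\psi$ is almost superharmonic and has
size at least $r^{-3}$ at a ball of radius $r$. The Riccati inequality then
forces $y\gtrsim r^{-3/2}$ at time $r$ before the end of the path, while a
solution that survives for time $r$ must have $y\lesssim r^{-1}$.

\subsection{On Earlier Proofs, Borrowed Ideas and Quoted Results}

\noindent\textbf{1.} {\sf Earlier Proofs.} Gromov's proof combines the descent
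of [SY 1979] with the torical symmetrization of [FCS 1980] and [GL 1983]. For
$n\ge9$ it depends on the theory of singular minimal slicings in [SY 2017]. The
proof by $\mu$-bubbles ([Gr 2019], [R\"a 2023]) meets the same problem of
singularities, and also uses the non-existence of $\Sc>0$ on closed
over-torical manifolds.

Index theory for Dirac operators with potentials gives the inequality in all
dimensions for spin bands, torical ones included ([Ce 2020], [Ze 2020],
[CZ 2024]). It does not apply, for example, to the connected sum of a torical
band with a simply connected non-spin manifold.

The closest work is the recent descent by {\it conformal blow-up} of the
singular set. It was developed for the positive mass theorem in [HSY 2026],
[BHHSZ 2026] and, in all dimensions, by Brendle and Wang [BW 2026], who use the
Cheeger--Naber bound on the Minkowski dimension. Bi and Zhu [BZ 2026] adapted
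it to over-torical manifolds and to width inequalities; see also [Bi 2026]. In
their scheme one works with $\mu$-bubbles in non-compact manifolds, uses the
Naber--Valtorta packing estimates, and carries the old singular sets through
the later steps. Jia [Jia 2026] builds on this to get the sharp width bound for
SYS bands in all dimensions.

The present proof needs no blow-up, no quantitative estimate of the singular
set, no $\mu$-bubbles and no index theory. Each singular set is disposed of in
the step in which it appears.

\medskip
\noindent\textbf{2.} {\sf Borrowed Ideas.} Descent with first eigenfunctions as
weights comes from [SY 1979], [FCS 1980], [GL 1983] and [SY 2017]. The function
$\Sc_f$ is Perelman's [Pe 2002]. For $f=0$, the inequality $[\star]$ is a
version along a path of the differential inequality for symmetrized bands in
[Gr 2018, \S9].

That a region of large scalar curvature can hide what lies behind it is the
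{\it shielding} principle of [LUY 2024]. Its use against singularities,
together with a function on the ambient space that is large near them, is taken
from [BW 2026]. Summing potentials over a Hausdorff covering is a classical
device from the theory of removable singularities. For singular metrics on
tori, weighted scalar curvature and Hausdorff dimension are combined with
spinors in [WWX 2026].

What we add is the induction on the Path Theorem, with the cut placed in
$\partial_+$, and the argument of Step 4 in section 4, by which the weight
alone does the shielding.

\medskip
\noindent\textbf{3.} {\sf Quoted Results.} Apart from textbook facts, we use
one theorem: the classical solution of the oriented Plateau problem in
codimension one, stated in the next section. It is a deep theorem, but it does
not involve scalar curvature, and it allows the singularities that are the
difficulty here.

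\section{Minimal Hypersurfaces with Weights.}

\head{Plateau Theorem.}
{\it Let $X$ be a compact oriented Riemannian manifold of dimension $k+1\ge2$
with strictly convex boundary, and let $\Gamma\subset\partial X$ be the
oriented boundary of a smooth compact oriented hypersurface in $X$. Then there
is an integral current of least mass in $X$ with boundary $\Gamma$, and its
support is a disjoint union $\Sigma\sqcup Z$, where

\smallskip
$\bullet$ $\Sigma$ is a smooth embedded oriented hypersurface with oriented
boundary $\Gamma=\Sigma\cap\partial X$, and $\Sigma\setminus\Gamma$ is minimal
and stable under compactly supported variations;

$\bullet$ $Z$ is a compact subset of the interior of $X$, which is empty for
$k\le6$ and has Hausdorff dimension $\le k-7$ for $k\ge7$.}

\smallskip
Existence is proved in [FF 1960] and interior regularity in [Fe 1970]; see
[Si 1983, \S37]. Regularity along $\Gamma$ is due to [Al 1975] and [HS 1979];
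for Riemannian manifolds see [St 2022]. Convexity serves the usual purposes.
The current remains minimizing in a slight extension of $X$, because the
extension retracts onto $X$ without increasing lengths. By the maximum
principle [Wh 2010], it meets $\partial X$ only in $\Gamma$, and near $\Gamma$
it is a single sheet of multiplicity one that ends there.

\medskip
We apply this theorem to a metric $e^{2f/k}g$, for which the mass is the
weighted $g$-area $\int e^f$. All formulas below refer to $g$. Let $\nu$, $A$
and $H=\mathrm{div}_\Sigma\,\nu$ be the unit normal, the second fundamental
form and the mean curvature of $\Sigma$. Write $\bar\nabla$ for derivatives in
$X$, write $\nabla$ for derivatives in $\Sigma$, and set
$$Lu=\Delta_\Sigma u+\langle\nabla f,\nabla u\rangle.$$

\topic{First Variation.} Minimality means that $H=-\partial_\nu f$. Since
$\Delta_\Sigma u=\mathrm{tr}_\Sigma\bar\nabla^2u-H\partial_\nu u$ for functions
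$u$ on $X$, we get
$$Lu=\mathrm{tr}_\Sigma\bar\nabla^2u+\langle\bar\nabla f,\bar\nabla u\rangle.
\leqno[1]$$
In particular, $Lu$ is bounded in terms of the derivatives of $u$ in $X$,
however curved $\Sigma$ may be.

\topic{Second Variation.} Stability means that
$\int_\Sigma(|\nabla\xi|^2-Q\xi^2)e^f\ge0$ for all $\xi$ with compact support
in $\Sigma\setminus\Gamma$, where
$Q=|A|^2+\mathrm{Ric}(\nu,\nu)-\bar\nabla^2f(\nu,\nu)$. The identities
\begin{align*}
\Sc(X)-\Sc(\Sigma)&=2\mathrm{Ric}(\nu,\nu)+|A|^2-H^2,\\
\Delta_Xf-\Delta_\Sigma f&=\bar\nabla^2f(\nu,\nu)-H^2,\qquad
|\bar\nabla f|^2-|\nabla f|^2=H^2
\end{align*}
give $\Sc_f(X)-\Sc_f(\Sigma)=2Q-|A|^2\le2Q$.

Let $W_0\subset\Sigma$ be a compact smooth domain. On each of its components
let $\varphi$ be the first Dirichlet eigenfunction of $-L-Q$, taken positive in
the interior. Its eigenvalue is non-negative by stability, so in the interior
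of $W_0$
$$\Sc_f(\Sigma)-2\frac{L\varphi}{\varphi}\ \ge\ \Sc_f(\Sigma)+2Q\ \ge\ \Sc_f(X).$$

\topic{Change of Weight.} Let $\psi>0$ be any smooth function on $\Sigma$, and
put
$$a=\log\varphi,\qquad b=\tfrac12\log\psi.$$
Then $La=\frac{L\varphi}\varphi-|\nabla a|^2$ and
$Lb=\frac{L\psi}{2\psi}-2|\nabla b|^2$. Substituting these into
$\Sc_{f+a+b}(\Sigma)=\Sc_f(\Sigma)-2L(a+b)-|\nabla(a+b)|^2$, we obtain, in the
interior of $W_0$,
$$\Sc_{f+a+b}(\Sigma)\ \ge\ \Sc_f(X)+|\nabla(a-b)|^2+2|\nabla b|^2
-\frac{L\psi}{\psi}.\leqno[2]$$
Of the two squares, the first will yield the sharp constant and the second will
keep the path away from $Z$.

\section{A Potential on the Singular Set and a Riccati Bound.}

Keep the notation of section 2, and let $B_x(r)$ denote open balls in $X$. Let
$\rho>0$ be smaller than $\dist(Z,\partial X)$ and than the injectivity radii
of $X$ at the points of $Z$.

\head{Potential Lemma.}
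{\it Given $K,\varepsilon,r>0$, there are finitely many balls $B_{x_i}(r_i)$
covering $Z$, with $x_i\in Z$ and $r_i<r$, and a smooth function $\psi\ge1$ on
$\Sigma$, such that

\smallskip
{\rm(i)} $\psi=1$ outside the $\rho$-neighbourhood of $Z$;

{\rm(ii)} $\psi\ge(2r_i)^{-3}$ on $\Sigma\cap B_{x_i}(2r_i)$;

{\rm(iii)} $-L\psi\ge K\,(|\nabla\psi|+\psi-1)-\varepsilon$ on $\Sigma$.}

\medskip
{\it Proof.} If $Z$ is empty, take $\psi=1$. Otherwise $k\ge7$. Fix a smooth
function $\chi\ge0$ equal to $1$ on $[0,\rho/2]$ and to $0$ on $[\rho,\infty)$.
For $x\in Z$ let
$$d=\dist_X(x,\cdot),\qquad G_x=\chi(d)\,d^{\,3-k}.$$
By $[1]$, $L(d^2/2)=k+O(d)$. As $|\nabla d|\le1$, for $d<\rho/2$ we have
$$LG_x=-(k-3)\,d^{\,1-k}\bigl(k-(k-1)|\nabla d|^2+O(d)\bigr)
\le-(k-3)\,d^{\,1-k}\bigl(1+O(d)\bigr),$$
whereas $|\nabla G_x|+G_x=O(d^{\,2-k})$. These estimates are uniform in $x$.
Thus the function $LG_x+K(|\nabla G_x|+G_x)$ is negative for small $d$, and by
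$[1]$ it is bounded elsewhere. Hence it is at most a constant $C_1>0$ that does
not depend on $x$.

The set $Z$ is compact and has zero $(k-6)$-dimensional Hausdorff measure. So
it is covered by finitely many balls $B_{x_i}(r_i)$ with $x_i\in Z$,
$r_i<\min(r,\rho/4)$ and $\sum_i(2r_i)^{k-6}\le\varepsilon/C_1$. The function
$$\psi=1+\sum_i(2r_i)^{k-6}\,G_{x_i}$$
satisfies (i) and (ii), and summing the above bounds gives (iii). QED.

\head{Riccati Lemma.}
{\it If $2y'\ge y^2-C$ on $[0,T]$, where $C>0$, then
$$-\sqrt{2C}-\frac4t\ \le\ y(t)\ \le\ \sqrt{2C}+\frac4{T-t}
\qquad\mbox{for }0<t<T.$$}

{\it Proof.} If $y(t)>\sqrt{2C}$, then $y$ increases on $[t,T]$ and satisfies
$y'\ge y^2/4$ there. Hence $1/y(t)\ge1/y(T)+(T-t)/4$, which gives the upper
bound. Apply this to $-y(T-t)$ for the lower one. QED.

\section{Proof of the Path Theorem.}

We use induction on $n$.

\topic{Dimension One.} An interval with both ends in $\partial_-V$ contributes
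zero to the degree. So some component of $V$ is an interval from $\partial_-V$
to $\partial_+V$. On it $\Sc_f=-2f''-f'^2$, and $[\star]$ holds with $y=-f'$
and $z=0$.

\topic{Induction Step.} Assume the theorem in dimension $k\ge1$, and let $V$
have dimension $n=k+1$. It suffices to prove $[\star]$ with $2\varepsilon$ in
place of $\varepsilon$, for $\varepsilon\le1$.

\medskip
{\sf Step 1. The Hypersurface.} Attach a collar $\partial V\times[0,1]$ to $V$
and call the resulting band $X$. Extend $\theta=(\theta_1,\dots,\theta_k)$, $f$
and the metric $g$ smoothly to $X$, so that $f=0$ and $g=ds^2+e^{2s}g_0$ near
$\partial X=\{s=1\}$, for some metric $g_0$ on $\partial V$. Then $\partial X$
is strictly convex for $e^{2f/k}g$. The curvature of the collar does not
matter.

Let $c$ be a regular value of both $\theta_1$ and $\theta_1|_{\partial X}$, and
let $\Gamma$ be the oriented boundary of $\theta_1^{-1}(c)$. The degree of the
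map $(\theta_2,\dots,\theta_k)$ from $\Gamma_-=\Gamma\cap\partial_-X$ to
$\T^{k-1}$ is $\pm\deg(\theta|_{\partial_-X})\neq0$. Let $\Sigma\sqcup Z$ be
given by the Plateau Theorem for $\Gamma$ and the metric $e^{2f/k}g$.

\medskip
{\sf Step 2. The Constants.} Choose $\rho$ as in section 3, and so small that
$\dist(V\cup Z,\partial X)\ge3\rho$. Set
$$C=2+\max_X|\Sc_f(X)|,\qquad B=\sqrt{2C}+\frac4\rho,\qquad
K=2\bigl(B+C+\max_X|\bar\nabla f|\bigr).$$
Choose $r\in(0,\rho)$ so small that
$$(2s)^{-3}>2\quad\mbox{and}\quad
\Bigl(3B+\frac4s\Bigr)(2s)^{3/2}<\frac B{\sqrt2}
\qquad\mbox{for all }0<s<r.\leqno[3]$$
Only now do we take the balls $B_{x_i}(r_i)$ and the function $\psi$ from the
Potential Lemma, for these $K$, $\varepsilon$ and $r$.

\medskip
{\sf Step 3. The Band of Dimension $k$ and its Path.} Let $\eta$ be a smooth
function on $X$ equal to $0$ near $Z$ and to $1$ outside
$\bigcup_iB_{x_i}(r_i)$, and let $c_0\in(0,1)$ be a regular value of
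$\eta|_\Sigma$. Then $W_0=\Sigma\cap\{\eta\ge c_0\}$ is a compact smooth
manifold. Its boundary consists of $\Gamma$ and of a part that lies in the
balls. Take $\varphi$, $a$ and $b$ as in section 2.

Remove a thin open collar of $\partial W_0$ from $W_0$, and call the rest $W$.
The function $F=f+a+b$ is smooth on $W$ up to the boundary. Let $\partial_-W$
be the part of $\partial W$ parallel to $\Gamma_-$, and let $\partial_+W$ be
all the rest. By Step 1, $W$ is an over-torical band. If the collar is thin
enough, then $\partial_-W$ lies within distance $\rho$ of $\partial_-X$, and
each point of $\partial_+W$ lies either within distance $\rho$ of $\partial_+X$
or in one of the balls.

The induction hypothesis for $(W,F,\varepsilon)$ provides a unit speed path
$\gamma:[0,T]\to W$ from $\partial_-W$ to $\partial_+W$ and functions $y,w$
with
$$y+F'=(k-1)w,\qquad 2y'\ge y^2+(k-1)w^2+\Sc_F(W)-\varepsilon.$$
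Insert $[2]$ and (iii), noting that $|\nabla\psi|/\psi=2|\nabla b|\ge2|b'|$ and
$\psi\ge1$. This gives
$$2y'\ \ge\ y^2+(k-1)w^2+(a'-b')^2+2b'^2+2K|b'|+K\Bigl(1-\frac1\psi\Bigr)
+\Sc_f(X)-2\varepsilon.\leqno[4]$$
In particular $2y'\ge y^2-C$, so the Riccati Lemma applies to $y$.

\medskip
{\sf Step 4. The Path Does Not End in a Ball.} Suppose that
$\gamma(T)\in B_{x_j}(r_j)$. For $t\le\rho$ the path is within distance $2\rho$
of $\partial X$, so $\psi=1$ there by (i). For $t\ge T-r_j$ it is in
$B_{x_j}(2r_j)$, so $\psi\ge(2r_j)^{-3}>2$ there by (ii) and $[3]$. Therefore
the last time $t_0$ at which $\psi=2$ satisfies $\rho<t_0<T-r_j$. By the
Riccati Lemma,
$$y(t_0)\ge-B,\qquad y(T-r_j)\le B+\frac4{r_j}.$$
On $[t_0,T]$ we have $K(1-1/\psi)\ge K/2\ge C$. Since also $K\ge2B$, the
inequality $[4]$ yields
$$2y'\ \ge\ y^2+b'^2+4B|b'|\ \ge\ 2(y+2B)\,b'.$$
This says that $(y+2B)e^{-b}=(y+2B)/\sqrt\psi$ is non-decreasing on $[t_0,T]$.
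Comparing its values at $t_0$ and at $T-r_j$, we find
$$\frac B{\sqrt2}\ \le\ \Bigl(3B+\frac4{r_j}\Bigr)(2r_j)^{3/2},$$
which contradicts $[3]$.

\medskip
{\sf Step 5. The Path Satisfies $[\star]$ in $V$.} We now know that $\gamma$
starts within distance $\rho$ of $\partial_-X$ and ends within distance $\rho$
of $\partial_+X$. Let $t_2$ be the first time at which it meets $\partial_+V$,
and let $t_1$ be the last time before $t_2$ at which it meets $\partial_-V$.
Then $\gamma|_{[t_1,t_2]}$ is a path in $V$ from $\partial_-V$ to
$\partial_+V$, and $[t_1,t_2]\subset[\rho,T-\rho]$.

Define $z$ by $kz=y+f'$. On $[t_1,t_2]$ the Riccati Lemma gives $|y|\le B$, and
hence $4|z|\le2K$. The relation $y+f'+a'+b'=(k-1)w$ can be written as
$$kz+2b'=(k-1)w+(b'-a').$$
The right hand side is a sum of $k$ numbers, $k-1$ of which are equal to $w$.
By the Cauchy--Schwarz inequality, on $[t_1,t_2]$,
$$(k-1)w^2+(a'-b')^2\ \ge\ \frac{(kz+2b')^2}k\ \ge\ kz^2-4|z||b'|\ \ge\
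kz^2-2K|b'|.$$
Substituting this into $[4]$ and dropping non-negative terms, we arrive at
$$2y'\ \ge\ y^2+kz^2+\Sc_f(V)-2\varepsilon\qquad\mbox{on }[t_1,t_2].$$
As $k=n-1$, this is $[\star]$, and the induction is complete. QED.

\section{References.}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[Al 1975] W. K. Allard, On the first variation of a varifold: boundary
behavior, Ann. of Math. 101 (1975), 418--446.

[BHHSZ 2026] Y. Bi, T. Hao, S. He, Y. Shi, J. Zhu, A proof for the Riemannian
positive mass theorem up to dimension 19, arXiv:2603.02769.

[Bi 2026] Y. Bi, A note on the cube inequality, arXiv:2610.28390.

[BW 2026] S. Brendle, Y. Wang, A dimension descent scheme for the positive mass
theorem in arbitrary dimension, arXiv:2604.08473.

[BZ 2026] Y. Bi, J. Zhu, Positive scalar curvature obstructions via singular
dimension descent, arXiv:2606.20528.

[Ce 2020] S. Cecchini, A long neck principle for Riemannian spin manifolds with
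positive scalar curvature, Geom. Funct. Anal. 30 (2020).

[CZ 2024] S. Cecchini, R. Zeidler, Scalar and mean curvature comparison via the
Dirac operator, Geom. Topol. 28 (2024); arXiv:2103.06833.

[FCS 1980] D. Fischer-Colbrie, R. Schoen, The structure of complete stable
minimal surfaces in 3-manifolds of nonnegative scalar curvature, Comm. Pure
Appl. Math. 33 (1980), 199--211.

[Fe 1970] H. Federer, The singular sets of area minimizing rectifiable currents
with codimension one and of area minimizing flat chains modulo two with
arbitrary codimension, Bull. Amer. Math. Soc. 76 (1970), 767--771.

[FF 1960] H. Federer, W. H. Fleming, Normal and integral currents, Ann. of
Math. 72 (1960), 458--520.

[GL 1983] M. Gromov, H. B. Lawson, Positive scalar curvature and the Dirac
operator on complete Riemannian manifolds, Publ. Math. IH\'ES 58 (1983),
83--196.

[Gr 2018] M. Gromov, Metric inequalities with scalar curvature, Geom. Funct.
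Anal. 28 (2018), 645--726; arXiv:1710.04655.

[Gr 2019] M. Gromov, Four lectures on scalar curvature, arXiv:1908.10612.

[HS 1979] R. Hardt, L. Simon, Boundary regularity and embedded solutions for
the oriented Plateau problem, Ann. of Math. 110 (1979), 439--486.

[HSY 2026] S. He, Y. Shi, H. Yu, Singularity removal rigidity theorems for
minimal hypersurfaces in manifolds with nonnegative scalar curvature,
arXiv:2602.23705.

[Jia 2026] R. Jia, The Schoen--Yau--Schick obstruction in all dimensions,
arXiv:2611.24429.

[LUY 2024] M. Lesourd, R. Unger, S.-T. Yau, The positive mass theorem with
arbitrary ends, J. Differential Geom. 128 (2024).

[Pe 2002] G. Perelman, The entropy formula for the Ricci flow and its geometric
applications, arXiv:math/0211159.

[R\"a 2023] D. R\"ade, Scalar and mean curvature comparison via $\mu$-bubbles,
Calc. Var. Partial Differential Equations 62 (2023).

[Si 1983] L. Simon, Lectures on Geometric Measure Theory, Proc. Centre Math.
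Anal. 3, Australian National University, 1983.

[St 2022] S. Steinbr\"uchel, Boundary regularity of minimal oriented
hypersurfaces on a manifold, ESAIM Control Optim. Calc. Var. 28 (2022);
arXiv:2005.05180.

[SY 1979] R. Schoen, S.-T. Yau, On the structure of manifolds with positive
scalar curvature, Manuscripta Math. 28 (1979), 159--183.

[SY 2017] R. Schoen, S.-T. Yau, Positive scalar curvature and minimal
hypersurface singularities, arXiv:1704.05490.

[Wh 2010] B. White, The maximum principle for minimal varieties of arbitrary
codimension, Comm. Anal. Geom. 18 (2010), 421--432.

[WWX 2026] Jian Wang, Jinmin Wang, Z. Xie, $L^\infty$-metrics on tori and
Schoen's conjecture, arXiv:2606.21325.

[Ze 2020] R. Zeidler, Width, largeness and index theory, SIGMA 16 (2020), 127.

\endgroup
\end{document}
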